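\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\LL}{\mathscr L}
\newcommand{\bn}{\bar\nabla}
\newcommand{\dd}{{\rm d}}
\newcommand{\vv}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Leb}{{\rm Leb}}

\title{\bf Ergodicity and Equidistribution for the Brownian Earthworm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Lyapunov functions with Neumann boundary inequalities are constructed for two
reflecting Brownian motions driven by the same noise outside a ball. On a large
torus of dimension $d\ge3$, the pair is shown to converge exponentially fast to
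a unique invariant measure off the diagonal, and this measure becomes uniform as
the torus grows. This proves conjectures of Burdzy, Chen and Pal on the Brownian
earthworm. Outside a planar disc the distance of the pair almost surely does not
tend to zero, which answers a question of Burdzy, Chen and Jones.
\end{abstract}

\section{Introduction}

Let $\T_\rho=\R^d/\rho\mathbb Z^d$ with $\rho>2$, let $|x|$ be the distance from
$x\in\T_\rho$ to the origin, and let
$$D=D_\rho:=\{x\in\T_\rho:\ |x|\ge1\}.$$
We study the long time behaviour of the flow
\begin{equation}\label{E}
X_t^x=x+\sqrt2\,B_t+\int_0^tN(X_s^x)\,\dd l_s^x,\qquad x\in D,\ t\ge0.
\end{equation}
Here one Brownian motion $B$ is used for all $x$, $N$ is the inward unit normal
of $\partial D$, and $l^x$ is the boundary local time. After subtracting
$\sqrt2B_t$, one sees a unit ball which performs a Brownian motion and pushes
aside the points it meets. Burdzy, Chen and Pal \cite{BCP} call the ball a
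Brownian earthworm and the points the soil, and ask whether the worm compacts
the soil or spreads it evenly.

They proved that $\limsup_{t\to\infty}|X_t^x-X_t^y|>0$ a.s.\ for $x\ne y$, when
$d=3$ and $\rho$ is large. This leaves open the possibility that the distance
tends to zero in probability. The following conjectures are made in
\cite[Section 1]{BCP}.
\begin{enumerate}
\item[(i)] For large $\rho$, the pair $(X_t^x,X_t^y)$ has exactly one invariant
probability measure which does not charge the diagonal.
\item[(ii)] After rescaling, this measure tends to the uniform distribution as
$\rho\to\infty$.
\item[(iii)] The distribution of the soil converges in law to a random measure
as $t\to\infty$, and the rescaled limit tends to the uniform distribution as
$\rho\to\infty$.
\end{enumerate}
The closest later result known to us is due to Burdzy \cite{B17}. He proved the
analogue of (ii) for two hard balls pushed by a Brownian particle. In that model
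the hard core keeps the pair away from the diagonal. For \eqref{E} there are two
obstacles.
\begin{enumerate}
\item[(a)] The derivative of the flow is a multiplicative functional which
annihilates the normal direction at each visit to the boundary \cite{Hsu,B09}.
It is not invertible, so the theory of Baxendale and Stroock \cite{BS} for
two-point motions of flows of diffeomorphisms is not available.
\item[(b)] The difference $X_t^x-X_t^y$ is frozen while both points are off the
boundary, so the pair is not hypoelliptic.
\end{enumerate}

We overcome (a) with the method used by Wang \cite[Section 2.2]{W} for a
non-convex strip whose two walls approach each other. There, the Lyapunov
function is a truncation of the inverse width whose normal derivative has a
sign. Test functions with prescribed normal derivatives on both walls then turn
the curvature-weighted local time into a drift and a martingale, which gives
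exponential moments. The pair process also has two walls, $\{|x|=1\}$ and
$\{|y|=1\}$, and they merge as $x-y\to0$. We let $|x-y|$ play the part of the
width, and find an explicit correction of $\log|x-y|$ whose normal derivative
equals $1$ on both walls. Neither excursion theory nor differentiability of the
flow is needed.

Write $(X_t,Y_t)=(X_t^x,X_t^y)$, let $Q_t$ be its transition kernel, and put
$E=\{(x,y)\in D\times D: x\ne y\}$. Let $\mu$ be the uniform distribution on
$D$.

\begin{thm}\label{T1}
Let $d\ge3$. There exist $\rho_0,p,C>0$, depending only on $d$, with the
following properties.
\begin{enumerate}
\item[$(1)$] For $\rho\ge\rho_0$, the pair started in $E$ stays in $E$ and has a
unique invariant probability measure $\pi_\rho$ on $E$. Moreover,
\begin{equation}\label{NM}
\int_E|x-y|^{-p}\,\pi_\rho(\dd x,\dd y)\le C,
\end{equation}
and there exist $C_\rho,\gamma_\rho>0$ such that
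$$\|Q_t((x,y),\cdot)-\pi_\rho\|_{\rm var}\le
\frac{C_\rho}{|x-y|}\exp[-\gamma_\rho t],\qquad t\ge0,\ (x,y)\in E.$$
\item[$(2)$] For any $f\in C(\T_1\times\T_1)$,
$$\lim_{\rho\to\infty}\int_Ef(x/\rho,y/\rho)\,\pi_\rho(\dd x,\dd y)
=\int_{\T_1\times\T_1}f(x,y)\,\dd x\,\dd y.$$
\end{enumerate}
\end{thm}

Thus (i) and (ii) hold in every dimension $d\ge3$. Small tori are not treated
here. Conjecture (iii) concerns the random measure $\mu_t$, the image of $\mu$
under $x\mapsto X_t^x$, and it follows from the theorem.

\begin{cor}\label{C1}
Let $d\ge3$ and $\rho\ge\rho_0$.
\begin{enumerate}
\item[$(1)$] As $t\to\infty$, $\mu_t$ converges in law, for the weak topology,
to a random probability measure $\mu_\infty$ with
$\E[\mu_\infty\otimes\mu_\infty]=\pi_\rho$. Almost surely, $\mu_\infty$ charges
no set of Hausdorff dimension less than $p$.
\item[$(2)$] For any $f\in C(\T_1)$,
$$\lim_{\rho\to\infty}\E\bigg|\int_Df(x/\rho)\,\mu_\infty(\dd x)
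-\int_{\T_1}f(x)\,\dd x\bigg|^2=0.$$
\item[$(3)$] For any $n\ge2$, the measure $\E[\mu_\infty^{\otimes n}]$ is
invariant for the $n$-point motion and is carried by $n$-tuples of distinct
points. Its image under division by $\rho$ converges weakly to the Lebesgue
measure on $\T_1^n$ as $\rho\to\infty$.
\end{enumerate}
\end{cor}

The method also applies to \eqref{E} in Euclidean domains. Burdzy, Chen and
Jones \cite{BCJ} attached an exponent to smooth planar domains, and proved for
bounded domains that $|X_t-Y_t|\to0$ when it is positive. The exponent vanishes
for the exterior of a disc or an ellipse \cite[Propositions 2.3 and 2.4]{BCJ},
and \cite[Problem 2.6]{BCJ} asks whether $|X_t-Y_t|\to0$ a.s.\ outside a disc.
Assertion (2) below answers this negatively. Assertion (1) gives bounded
Euclidean domains in which the pair does not synchronize; we know of no earlier
example.

\begin{thm}\label{T2}
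\begin{enumerate}
\item[$(1)$] For any $d\ge3$ there exist a compact connected smooth domain
$D\subset\R^d$ and $p>0$ such that for all distinct $x,y\in D$,
$$\sup_{t\ge0}\E|X_t-Y_t|^{-p}<\infty,\qquad
\limsup_{t\to\infty}|X_t-Y_t|>0\quad\text{a.s.}$$
\item[$(2)$] Let $D\subset\R^2$ be the closed exterior of a disc or an ellipse.
For all distinct $x,y\in D$, almost surely,
$$\liminf_{t\to\infty}|X_t-Y_t|=0,\qquad
\limsup_{t\to\infty}|X_t-Y_t|=\infty.$$
\end{enumerate}
\end{thm}

Section 2 contains the Lyapunov function, a minorization which deals with (b),
and an averaging estimate. Theorem \ref{T1} and Corollary \ref{C1} are proved in
Section 3, and Theorem \ref{T2} in Section 4.

\section{Preparations}

For all domains in this paper, equation \eqref{E} has a unique solution for
every continuous driving path, and the solution is continuous in the initial
point and the path for locally uniform convergence \cite{LS,S}. On the torus one
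applies this to the periodic lift of $D$. In particular, all $n$-point motions
are Feller. For compact $D$ we denote by $P_t$ the Neumann semigroup of
$\Delta$. It satisfies $P_tg\to\mu(g)$ pointwise for bounded $g$, so both
marginals of any invariant probability measure of the pair equal $\mu$.

For a function $F(x,y)$, let
$$\bn F=(\nabla_x+\nabla_y)F,\qquad \LL F=\bn\cdot\bn F,$$
and let $N_1F=\la N(x),\nabla_xF\ra$ for $x\in\partial D$,
$N_2F=\la N(y),\nabla_yF\ra$ for $y\in\partial D$. It\^o's formula reads
\begin{equation}\label{ITO}
\dd F(X_t,Y_t)=\sqrt2\,\la\bn F,\dd B_t\ra+\LL F\,\dd t
+N_1F\,\dd l_t^x+N_2F\,\dd l_t^y.
\end{equation}
Functions of $x-y$ are annihilated by $\bn$. We write $r=|x-y|$, and fix a
smooth $\theta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,1]$ and $\theta=0$ on
$[2,\infty)$. In Sections 2 and 3 we assume $d\ge3$, and $c,C$ are positive
constants depending only on $d$ unless stated otherwise.

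\subsection{A function with constant normal derivatives}

For distinct $x,y\in\R^d$, put
$$e=\frac{x-y}r,\qquad m=\frac{x+y}2,\qquad \ell=\sqrt{1+r^2/4},$$
$$\Lambda(x,y)=\log|m-\ell e|+\log|m+\ell e|,\qquad
\Sigma=|m-\ell e|^{-2}+|m+\ell e|^{-2}.$$

\begin{lem}\label{L1}
Let $x\ne y$, and assume that $|x|,|y|\ge1$ or $|x|,|y|\le1$. Then
\begin{equation}\label{A1}
\Lambda\ge\log r,\qquad \LL\Lambda=(d-2)\Sigma,\qquad |\bn\Lambda|^2\le2\Sigma.
\end{equation}
If $|x|=1$ and $q:=|y|^2-1$, then
\begin{equation}\label{A2}
\la x,\nabla_x(\log r+\Lambda)\ra=1,\qquad
\la x,\nabla_x\Lambda\ra=\frac12+\frac q{2r^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $a=|x|$ and $b=|y|$. The numbers $1+a^2$ and $1+b^2$ are
$\ell^2+|m|^2\pm r\la m,e\ra$. Hence
\begin{align*}
\Pi&:=r^2|m-\ell e|^2|m+\ell e|^2
=r^2\big\{(\ell^2+|m|^2)^2-(4+r^2)\la m,e\ra^2\big\}\\
&=r^2(1+a^2)(1+b^2)-(a^2-b^2)^2\\
&=r^2(ab-1)^2+(a+b)^2\{r^2-(a-b)^2\}.
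\end{align*}
By assumption, $(ab-1)^2-(a-b)^2=(a^2-1)(b^2-1)\ge0$. Since
$|a-b|\le r\le a+b$, we get $\Pi\ge r^4$, that is, $\Lambda\ge\log r$. In
particular $\Lambda$ is smooth near $(x,y)$. The rest of \eqref{A1} holds
because $\bn$ is the gradient in $m$ at fixed $(r,e)$.

At $|x|=1$ we have $\la x,\nabla_xr^2\ra=r^2-q$ and $\Pi=2r^2(2+q)-q^2$. The
second line of the display gives
$$\la x,\nabla_x\Pi\ra=2(r^2-q)(2+q)+2r^2(2+q)+4q=2\Pi.$$
As $\log r+\Lambda=\frac12\log\Pi$, both identities in \eqref{A2} follow.
\end{proof}

\subsection{The exponent of a ball}

Let $\sigma$ be the uniform distribution on the unit sphere $\Sp$ of $\R^d$. For
orthogonal $z,e\in\Sp$, set $k(\omega)=-\frac12\log(1-\la\omega,e\ra^2)$ and
\begin{equation}\label{LAM}
\lambda:=1-(d-2)\sigma(k)-2I,\qquad
I:=\int_\Sp\frac{k(\omega)}{|z-\omega|^d}\,\sigma(\dd\omega).
\end{equation}
This number depends only on $d$. It compares the stretching of a tangent vector
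by the curvature with its shortening by projections. For $d=3$, the sign of the
corresponding Lyapunov exponent was determined in \cite[Section 3]{BCP}.

\begin{lem}\label{L2}
For every $d\ge3$ we have $\lambda>0$.
\end{lem}

\begin{proof}
Under $\sigma$, the variable $1-\la\omega,e\ra^2$ has the beta distribution with
parameters $\frac{d-1}2,\frac12$. Thus, in any dimension $d\ge2$,
$$b_d:=\sigma(k)=\frac12\Big\{\frac{\Gamma'}\Gamma\Big(\frac d2\Big)
-\frac{\Gamma'}\Gamma\Big(\frac{d-1}2\Big)\Big\}
=\int_0^1\frac{t^{d-2}}{1+t}\,\dd t.$$
So $b_3=1-\log2$, and $b_{d-1}+b_d=\frac1{d-2}$ for $d\ge3$. Write
$\omega=z\cos\phi+\eta\sin\phi$, where $\phi\in[0,\pi]$, and $\eta$ is
independent of $\phi$ and uniform on the unit sphere of $z^\perp$.

Let $d\ge4$. Convexity of $-\log(1-t)$ gives $k(\omega)\le k(\eta)\sin^2\phi$.
Also $\sin\phi<|z-\omega|$ for $\omega\ne z$, and
$\int|z-\omega|^{2-d}\sigma(\dd\omega)=1$ by Newton's theorem. Hence $I<b_{d-1}$
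and $\lambda>1-(d-2)(b_d+b_{d-1})=0$.

Let $d=3$. The mean of $k(\omega)$ over $\eta$ is $-\log\frac{1+|\cos\phi|}2$,
and $t=\frac12|z-\omega|=\sin\frac\phi2$ has density $2t$ on $[0,1]$. Therefore
$$2I=\frac12\int_0^1\frac{-\log\max\{t^2,1-t^2\}}{t^2}\,\dd t<\log2,$$
since the integrand has its strict maximum $2\log2$ at $t^2=\frac12$. Again
$\lambda>0$.
\end{proof}

\subsection{A subsolution near one ball}

In this subsection the domain is $\{x\in\R^d:|x|\ge1\}$, so that $N(x)=x$. The
function $\Lambda$ grows at infinity. We use $\lambda>0$ to replace it by a
function of bounded support.

\begin{lem}\label{L3}
There exist $R_0\ge4$, $r_0,\delta\in(0,1]$ and a $C^2$ function $U$ on
$\{|x|,|y|\ge1,\ 0<r\le r_0\}$ such that $U=0$ for $|x|\ge R_0$, and
\begin{equation}\label{U}
2\log r-C\le U\le C,\qquad \LL U\ge\delta|\bn U|^2,\qquad
N_i(\log r+U)\ge\delta\quad(i=1,2).
\end{equation}
\end{lem}

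\begin{proof}
We use parameters $R\ge4$, $s\in(\frac34,1)$ and $r_0\le1$, chosen in this
order.

(a) \emph{Construction.} For $g\in L^1(\sigma)$, the exterior Poisson integral
$$\mathscr Pg(z)=\int_\Sp\frac{|z|^2-1}{|z-\omega|^d}\,g(\omega)\,
\sigma(\dd\omega),\qquad|z|>1,$$
is harmonic, and $\mathscr P1=|z|^{2-d}$. If $g$ is smooth, then $\mathscr Pg$
is smooth up to $\Sp$ with boundary value $g$. If $g$ is even and $\sigma(g)=0$,
the first two terms in the expansion of the kernel at infinity integrate to
zero, so that
\begin{equation}\label{DEC}
|\mathscr Pg(z)|+|z|\,|\nabla\mathscr Pg(z)|\le C\sigma(|g|)\,|z|^{-d},
\qquad|z|\ge2.
\end{equation}
For $e\in\Sp$, and allowing also $s=1$, define
\begin{align*}
k_s(\omega)&=-\frac12\log\Big(1-\frac{4s^2}{(1+s^2)^2}\la\omega,e\ra^2\Big),\\
h_s(z,e)&=\mathscr P\big(\sigma(k_s)-k_s\big)(z),\\
\Lambda_s(z,e)&=\log|z-se|+\log|z+se|.
\end{align*}
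Then $0\le k_s\uparrow k_1=k$ as $s\uparrow1$. For $s<1$ the function
$$v(z,e):=\theta(|z|/R)\,(h_s-\Lambda_s)(z,e)$$
is smooth on $\{|z|\ge1\}\times\Sp$ and even in $e$. Since
$\Lambda_s=\log(1+s^2)-k_s$ on $\Sp$, it is constant on $\Sp\times\Sp$. With
$\zeta(t)=(1-(t/4R)^d)^+$, put
\begin{align*}
U_1(x,y)&=s^{-2}\theta(|m|/R)\Lambda(x,y)+\tfrac12\{v(x,e)+v(y,e)\},\\
w(x)&=\frac\lambda{16}\int_{|x|}^\infty t^{1-d}\zeta(t)^2\,\dd t,
\qquad U(x,y)=U_1(x,y)+w(x).
\end{align*}
The function $U_1$ is symmetric and vanishes for $|x|\ge2R+1$. Hence $U=0$ for
$|x|\ge R_0:=4R$. The first assertion in \eqref{U} follows from \eqref{A1} and
$s^{-2}\le2$. The function $w$ is $C^2$, with
\begin{equation}\label{W}
|\nabla w|\le\frac\lambda{16}\zeta(|x|)^2,\qquad
\Delta w=\frac{\lambda d}8(4R)^{-d}\zeta(|x|).
\end{equation}

(b) \emph{The region $|m|\ge R-1$.} As $(r,s)\to(0,1)$, the function $U_1$,
regarded as a function of $m$ in this region, converges in $C^2$ to
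$\theta(|m|/R)h_1(m,e)$, uniformly in $e$. Since $h_1$ is harmonic and satisfies
\eqref{DEC}, there is $C_1$ independent of $R$ such that
$$|\LL U_1|+|\bn U_1|^2\le C_1R^{-d-2}1_{\{|x|\le3R\}}$$
whenever $r$ and $1-s$ are small enough, depending on $R$. We have
$\zeta\ge\frac12$ on $[0,3R]$. By \eqref{W} we may fix $R$ so large that the
right side is at most $\frac12\Delta w$. We then fix $s$ close enough to $1$ for
this estimate and for
\begin{equation}\label{S}
\frac2{1+s^2}\le1+\frac\lambda2.
\end{equation}
Both $R$ and $s$ depend only on $d$. As $|\nabla w|^2\le C\Delta w$, we obtain
$\LL U\ge\frac12\Delta w\ge c|\bn U|^2$ in this region for small $r$.

(c) \emph{The region $|m|\le R-1$.} All cut-off factors equal $1$ here, so
$$\frac{\LL U_1}{d-2}=s^{-2}\Sigma-\frac12\sum_{z\in\{x,y\}}
\big(|z-se|^{-2}+|z+se|^{-2}\big).$$
For $|z|\ge1$ we have $|z\pm se|\ge1-s$ and
$$|z\pm se|^2-s|z\pm e|^2=(1-s)(|z|^2-s)\ge0.$$
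Thus, for $z\in\{x,y\}$ and small $r$,
$$|m\pm\ell e|\le|z\pm e|+r\le\Big(s^{-1/2}+\frac r{1-s}\Big)|z\pm se|
\le s^{-3/4}|z\pm se|.$$
This yields $\LL U_1\ge(s^{-2}-s^{-3/2})\Sigma$. In this region $\Sigma\ge c$,
so \eqref{A1} gives $|\bn U|^2\le C\Sigma$. Since $\Delta w\ge0$, we again have
$\LL U\ge c|\bn U|^2$.

(d) \emph{The boundary.} Let $z,e\in\Sp$ be orthogonal. Then $k_s(z)=0$, and by
monotone convergence
$$\lim_{t\downarrow1}\frac{\mathscr Pk_s(tz)}{t-1}
=2\int_\Sp\frac{k_s(\omega)}{|z-\omega|^d}\,\sigma(\dd\omega)\le2I.$$
As $h_s=\sigma(k_s)|z|^{2-d}-\mathscr Pk_s$, it follows from \eqref{LAM} that
$\la z,\nabla_zh_s\ra\ge\lambda-1$ at $(z,e)$. Also
$\la z,\nabla_z\Lambda_s\ra=2/(1+s^2)$ there. By \eqref{S} and the smoothness of
$v$, we conclude that for all $z,e\in\Sp$,
\begin{equation}\label{NV}
\la z,\nabla_zv(z,e)\ra\ge\frac\lambda2-2-C|\la z,e\ra|.
\end{equation}

Now let $|x|=1$ and $q=|y|^2-1\ge0$. Then $\la x,e\ra=(r^2-q)/(2r)$ and
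$|N_1e|\le1/r$. Since $v$ is constant on $\Sp\times\Sp$, its gradient in $e$
vanishes at $(x,e)$ and has norm at most $Cq$ at $(y,e)$. So \eqref{NV} implies
$$\tfrac12N_1\{v(x,e)+v(y,e)\}\ge\frac\lambda4-1-C\Big(r+\frac qr\Big).$$
On the other hand, by \eqref{A2},
$$N_1(\log r+s^{-2}\Lambda)\ge1+(s^{-2}-1)\frac q{2r^2}.$$
Adding these, we get for small $r$
$$N_1(\log r+U_1)\ge\frac\lambda4-Cr
+\frac q{r^2}\Big(\frac{s^{-2}-1}2-Cr\Big)\ge\frac\lambda8.$$
The same holds for $N_2$ by symmetry. Finally $N_1w\ge-\lambda/16$ and $N_2w=0$.
Hence \eqref{U} holds for small enough $r_0$ and $\delta$.
\end{proof}

\subsection{Non-coalescence and negative moments}

The truncation and the stopping argument in the next lemma follow
\cite[Section 2.2]{W}. For smooth flows, Lyapunov functions comparable to a
negative power of the distance go back to \cite{BS}.

\begin{lem}\label{L4}
Let $D$ be a compact smooth domain in $\R^d$ or $\T_\rho$. Let $r_0,p\in(0,1]$
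and $\kappa,C_0>0$. Assume that a $C^2$ function $\Phi$ on $E\cap\{r\le r_0\}$
satisfies
\begin{equation}\label{PHI}
\begin{split}
&3\log r-C_0\le\Phi\le\log r+C_0,\\
&\LL\Phi\ge p|\bn\Phi|^2+\kappa,\qquad N_i\Phi\ge0\quad(i=1,2).
\end{split}
\end{equation}
Then the pair started in $E$ stays in $E$. Moreover, there exist $r_1,C>0$
depending only on $(r_0,p,C_0)$, and $W\in C^2(E)$ with
$C^{-1}r^{-p}\le W\le C(1+r^{-3p})$, such that
\begin{equation}\label{DR}
Q_tW(x,y)\le\exp[-p\kappa t]\,W(x,y)
+C\int_0^t\exp[-p\kappa(t-s)]\{\kappa+P_sg(x)\}\,\dd s
\end{equation}
for every bounded measurable $g\ge0$ satisfying $|\bn\Phi|^2(x,y)\le g(x)$ on
$\{r_1\le r\le r_0\}$.
\end{lem}

\begin{proof}
The function $W_0=\exp[-p\Phi]$ satisfies $\LL W_0\le-p\kappa W_0$ and
$N_iW_0\le0$. For $r\ge r_0/2$ it is at most $K:=\exp[pC_0](r_0/2)^{-3p}$. Take
a smooth non-decreasing $\beta$ with $\beta=K$ on $[0,K]$ and $\beta(t)=t$ for
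$t\ge K+1$. Set $W=\beta\circ W_0$ for $r\le r_0$, and $W=K$ otherwise. Then
$W\in C^2(E)$ has the stated bounds, and $N_iW\le0$.

On $\{W_0\le K+1\}$ we have $r\ge r_1:=\exp[-C_0](K+1)^{-1/p}$, $W\le K+1$ and
$\LL W\le\beta''(W_0)|\bn W_0|^2\le Cg(x)$. Hence on all of $E$,
$$\LL W\le-p\kappa W+C\{\kappa+g(x)\}.$$
By compactness, a large constant is an admissible $g$. Let
$\tau_n=\inf\{t\ge0:W(X_t,Y_t)\ge n\}$. By \eqref{ITO},
$$\E\big\{\exp[p\kappa(t\wedge\tau_n)]\,
W(X_{t\wedge\tau_n},Y_{t\wedge\tau_n})\big\}
\le W(x,y)+C\int_0^t\exp[p\kappa s]\{\kappa+P_sg(x)\}\,\dd s.$$
The left side is at least $n\mathbb P(\tau_n\le t)$. Thus $\tau_n\to\infty$
a.s., and the pair stays in $E$. Fatou's lemma gives \eqref{DR}.
\end{proof}

\subsection{A minorization}

\begin{lem}\label{L5}
Let $D=D_\rho$ with $\rho\ge100$. There exist $T\ge1$ and a probability measure
$\nu_*$ on $E$ such that for every compact $K\subset E$ one has
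$Q_T(\xi,\cdot)\ge c_K\nu_*$ for all $\xi\in K$, with some $c_K>0$.
\end{lem}

\begin{proof}
We use the coordinates $(x,v)$, where $v=x-y\in\T_\rho$. Let
$S_0=\{2<|x|<3\}$ and $O=\{x\in S_0,\ |v|>11\}$.

(a) We first show that every point of $E$ can be steered into $O$ by a
continuous driving path. For fixed $v$, the admissible $x$ form the complement
of the open unit balls centred at $0$ and $v$. This set is path connected.
Indeed, this is clear if $|v|>2$; otherwise one can leave a neighbourhood of
both balls by moving perpendicularly away from the line through their centres.
Moving along a path in this set produces no local time. So $x$ can be placed at
any admissible position without changing $v$, and it suffices to make $|v|>11$.

If $0<|v|<2$, place the points at
$$x=e_1\cos\phi+e_2\sin\phi,\qquad y=e_1\cos\phi-e_2\sin\phi,$$
with $e_1,e_2$ orthonormal and $0<\phi<\pi/2$. Drive with velocity $-e_1$. Both
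points slide on the sphere, with $\phi'=\sin\phi$ and local time rate
$\cos\phi$. After a finite time $\phi=\pi/2$, that is, $|v|=2$. If
$2\le|v|\le11$, place $x$ at $v/|v|$ and drive with velocity $-v/|v|$. Then $x$
stays fixed and $y$ moves away from the ball, until $|v|=12$.

The path may be reparametrized to have duration $1$. The solution map is
continuous and the Wiener measure has full support, so $Q_1(\xi,O)>0$ for all
$\xi\in E$. As $O$ is open, this function of $\xi$ is lower semicontinuous.
Therefore $\inf_{\xi\in K}Q_1(\xi,O)>0$.

(b) Let $J_t=\int_0^tN(X_s)\,\dd l_s$. Take $X_0$ uniform on $S_0$, and let
$\nu_0$ be the law of $J_1$ restricted to the event
$$\Big\{\sup_{t\le1}|X_t|<4,\quad\sup_{t\le1}|J_t|<1,\quad J_1\ne0,\quad
X_1\in S_0\Big\}.$$
The event has positive probability by the support argument of (a), applied to a
radial path which produces local time $\frac12$ and returns. So $\nu_0$ is a
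non-zero rotation invariant measure on $\{0<|z|<1\}$.

If $|X_0-Y_0|>6$, then on this event $Y$ does not meet the ball, and $X-Y$
changes by $J_1$. The Dirichlet heat kernel of $\{1<|x|<4\}$ at time $1$ is
bounded below on $S_0\times S_0$. Using this kernel on $[0,1]$ and $[2,3]$, and
the above event on $[1,2]$, we obtain
\begin{equation}\label{M1}
Q_3((x,v),\cdot)\ge c\,\Leb|_{S_0}\otimes\nu_0(\cdot-v),
\qquad x\in S_0,\ |v|>6.
\end{equation}

The convolution of the uniform measures on two spheres of positive radii is
absolutely continuous. Hence $\nu_0*\nu_0$ has an even density $f$. The function
$(f\wedge1)*(f\wedge1)$ is continuous and positive at $0$. Iterating \eqref{M1}
four times, we find $\eta\in(0,1)$ with
\begin{equation}\label{M2}
Q_{12}((x,v),\cdot)\ge c\,\Leb|_{S_0\times B(v,\eta)},
\qquad x\in S_0,\ |v|\ge10.
\end{equation}
Fix $v_*$ in the compact connected set $\{|v|\ge11\}$. There is $n$ such that
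every point of this set is joined to $v_*$ by a chain in the set with $n$ steps,
each of length at most $\eta/2$. Apply \eqref{M2} along the balls of radius
$\eta/4$ around the points of the chain. This shows that $Q_{12n}(\xi,\cdot)$
dominates a fixed positive multiple of $\Leb|_{S_0\times B(v_*,\eta/4)}$ for all
$\xi\in O$. Together with (a), this proves the lemma with $T=12n+1$.
\end{proof}

\subsection{An averaging estimate}

Let $D=D_\rho$ with $\rho\ge100$, and let $\pi$ be an invariant probability
measure of the pair. By \eqref{ITO},
\begin{equation}\label{INV}
\pi(\LL F)=0\qquad\text{if }F\in C^2(D\times D),\ N_1F=N_2F=0.
\end{equation}
To produce such functions we use the classical dipole corrector of a reflecting
ball. Put
$$\chi_0(x)=\frac x{(d-1)|x|^d},\qquad\chi(x)=\theta(8|x|/\rho)\chi_0(x),
\qquad M=\nabla\chi.$$
The matrix $M$ is symmetric, and its Hilbert--Schmidt norm satisfies
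$\|M(x)\|\le C|x|^{-d}$. For $|x|\le\rho/8$ it equals
$$H(x):=\frac1{(d-1)|x|^d}\Big({\rm Id}-d\,\frac{x\otimes x}{|x|^2}\Big).$$
Since $\chi_0$ is harmonic, $\Delta\chi(x)=\rho^{-d-1}b(x/\rho)$ on $D$ for a
fixed smooth odd vector field $b$ on $\T_1$. Define
$$Z=x-y+\chi(x)-\chi(y)\in\T_\rho,\qquad A=M(x)-M(y).$$
As $H(x)x=-x$ on $\partial D$, we have $N_1Z=N_2Z=0$. Both marginals of $\pi$
are $\mu$, so
\begin{equation}\label{ZA}
|Z-(x-y)|\le1,\qquad\pi(\|A\|^2)\le C\rho^{-d}.
\end{equation}
For $F\in C^2(\T_\rho)$ we have $\bn\{F(Z)\}=A\nabla F(Z)$ and
\begin{equation}\label{LZ}
\LL\{F(Z)\}=\tr\big(\nabla^2F(Z)A^2\big)
+\rho^{-d-1}\big\la\nabla F(Z),b(x/\rho)-b(y/\rho)\big\ra.
\end{equation}
Below, $|D|$ is the volume of $D$, and $\|\cdot\|_q$ is the norm of
$L^q(D,\dd x)$.

\begin{lem}\label{L6}
Let $1\le L\le\rho$, and let $F\in C^2(\T_\rho)$ satisfy
$\|\nabla^jF\|_\infty\le L^{-j}$ for $j=0,1,2$. Then for bounded measurable
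$\varphi$,
$$\bigg||D|\,\pi\big(\varphi(x)F(Z)\big)-\pi\big(F(Z)\big)\int_D\varphi\bigg|
\le\frac CL\|\varphi\|_{2d/(d+2)}.$$
The same holds with $\varphi(y)$ in place of $\varphi(x)$.
\end{lem}

\begin{proof}
Let $u(x)$ be the conditional expectation of $F(Z)$ given $x$ under $\pi$, so
that $|u|\le1$. For $\psi\in C^2(D)$ with $N\psi=0$, apply \eqref{INV} to
$\psi(x)F(Z)$. By \eqref{ZA}, \eqref{LZ} and the Cauchy--Schwarz inequality,
\begin{align*}
\bigg|\int_Du\Delta\psi\bigg|
&=|D|\,\Big|\pi\Big(2\la\nabla\psi(x),A\nabla F(Z)\ra
+\psi(x)\LL\{F(Z)\}\Big)\Big|\\
&\le CL^{-1}\|\nabla\psi\|_2+CL^{-2}\|\psi\|_\infty.
\end{align*}
Take $\psi=P_{2t}u$ with $t>0$. The left side is $\|\nabla P_tu\|_2^2$, while
$\|\nabla\psi\|_2\le\|\nabla P_tu\|_2$ and $\|\psi\|_\infty\le1$. Hence
$\|\nabla P_tu\|_2\le C/L$.

The Sobolev inequality $\|f-\mu(f)\|_{2d/(d-2)}\le C\|\nabla f\|_2$ holds on
$D_\rho$ with $C$ independent of $\rho$. Indeed, it is scale invariant on the
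full torus, and $f$ extends to the unit ball with Dirichlet integral at most
$C\int_{1<|x|<2}|\nabla f|^2$. Applying it to $P_tu$ and letting $t\to0$, we get
$\|u-\mu(u)\|_{2d/(d-2)}\le C/L$. The quantity to be estimated is
$|\int_D\varphi\,(u-\mu(u))|$, so H\"older's inequality completes the proof. The
argument for $y$ is identical.
\end{proof}

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

\begin{proof}[Proof of Theorem \ref{T1}$(1)$]
Let $\mathscr G$ be the Green function of $\T_1$ with pole at $0$. Off the pole
it satisfies $\Delta\mathscr G=1$ and
$|\mathscr G(x)|+|x|\,|\nabla\mathscr G(x)|\le C|x|^{2-d}$. Then
$\psi(x):=\exp[\rho^{2-d}\mathscr G(x/\rho)]$ satisfies on $D_\rho$
$$c\le\psi\le C,\qquad|\nabla\psi|\le C|x|^{1-d},\qquad
\Delta\psi=\rho^{-d}\psi+\frac{|\nabla\psi|^2}\psi.$$
For $\rho\ge\rho_0:=100+4R_0$, the function $U$ of Lemma \ref{L3} may be viewed
as a function on $E\cap\{r\le r_0\}$. Choose $\vv_0>0$, depending only on $d$,
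with $\vv_0|\nabla\psi|\le\delta$, and set
$$\Phi=\log r+U+\vv_0\psi(x).$$
By \eqref{U}, conditions \eqref{PHI} hold with $\kappa=c\rho^{-d}$, and with
$C_0$ and $p\in(0,\frac13]$ depending only on $d$. So Lemma \ref{L4} applies,
and the pair stays in $E$. On $\{r_1\le r\le r_0\}$ the gradient $\bn U$ is
bounded and vanishes for $|x|\ge R_0$. We may therefore take $g=C|x|^{2-2d}$ in
\eqref{DR}. Since $2d-2>d$, we have $\mu(g)\le C\rho^{-d}$. As $P_sg\to\mu(g)$,
it follows that
\begin{equation}\label{LS}
\limsup_{t\to\infty}Q_tW(x,y)\le C,\qquad(x,y)\in E,\ \rho\ge\rho_0.
\end{equation}

We use Harris' theorem in the form of \cite[Theorem 1.2]{HM}. Suppose that a
Markov kernel $Q$ and a function $W\ge0$ satisfy $QW\le aW+a'$ with $a\in(0,1)$.
Suppose also that, for some $K>2a'/(1-a)$, the measures $Q(\xi,\cdot)$ with
$W(\xi)\le K$ dominate a common non-zero measure. Then $Q$ has a unique
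invariant probability measure $\pi$, and
$\|Q^n(\xi,\cdot)-\pi\|_{\rm var}\le C'\gamma^n(1+W(\xi))$ for some $C'<\infty$
and $\gamma<1$.

By \eqref{DR}, the first hypothesis holds for all $Q_t$ with $t\ge1$, with
$a=\exp[-p\kappa]$ and $a'$ independent of $t$. The sublevel sets of $W$ are
compact in $E$, so Lemma \ref{L5} gives the second hypothesis for $Q_T$. Let
$\pi_\rho$ be the invariant probability measure of $Q_T$. Each $\pi_\rho Q_t$ is
also invariant for $Q_T$, and thus equals $\pi_\rho$. The variation distance to
$\pi_\rho$ is non-increasing in $t$, and $1+W\le C_\rho/r$. This proves the
exponential convergence. Finally, \eqref{LS} gives $\pi_\rho(W\wedge n)\le C$
for every $n$, which implies \eqref{NM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}$(2)$]
Write $\pi=\pi_\rho$. Let $\rho\to\infty$ along a sequence for which the law of
$Z/\rho$ under $\pi$ converges weakly to a measure $\nu$ on $\T_1$. For smooth
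$f,g$ on $\T_1$, Lemma \ref{L6} with $L=\rho$ gives
\begin{equation}\label{IND}
\pi\big(g(x/\rho)f(Z/\rho)\big)
=\mu\big(g(\cdot/\rho)\big)\,\pi\big(f(Z/\rho)\big)+O(\rho^{-d/2})
\longrightarrow\nu(f)\int_{\T_1}g,
\end{equation}
and the same holds with $g(y/\rho)$. Since $|y-(x-Z)|\le1$, it suffices to prove
that $\nu$ is the Lebesgue measure.

Apply \eqref{INV} and \eqref{LZ} to $f(Z/\rho)$, and multiply by $\rho^{d+2}$.
The terms containing $b$ tend to zero by \eqref{IND}, because $b$ is odd. Thus
\begin{equation}\label{KEY}
\rho^d\,\pi\Big(\tr\big(\nabla^2f(Z/\rho)A^2\big)\Big)\longrightarrow0,
\qquad f\in C^\infty(\T_1).
\end{equation}
In steps (a)--(c) we show that $\nu$ has no atom at $0$.

(a) Let $0<\vv<\frac1{16}$ and $f(z)=\vv\,\theta(8|z|)\sqrt{\vv^2+|z|^2}$. For
$|z|\le\frac18$ we have $\nabla^2f\ge\vv^3(\vv^2+|z|^2)^{-3/2}\,{\rm Id}$.
Elsewhere $\|\nabla^2f\|\le C\vv$. Since $A^2\ge0$, it follows from \eqref{ZA}
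and \eqref{KEY} that
\begin{equation}\label{B1}
\limsup_{\rho\to\infty}\rho^d\,
\pi\big(\|A\|^21_{\{|Z|\le2\vv\rho\}}\big)\le C\vv.
\end{equation}

(b) Let $L$ be large and fixed. If $|x|\le2$ and $|Z|\ge L$, then $|y|\ge L-3$,
and so $\|A\|\ge c$. Apply Lemma \ref{L6} to $\varphi=1_{\{|x|\le2\}}$ and to a
constant multiple of
$$F(z)=\{1-\theta(|z|/L)\}\,\theta\big(|z|/(\vv\rho)\big).$$
By \eqref{B1} we obtain
\begin{equation}\label{B2}
\limsup_{\rho\to\infty}\pi(2L\le|Z|\le\vv\rho)\le C(\vv+L^{-1}).
\end{equation}

(c) Let $0<\eta<1$. Take a smooth $F:\T_\rho\to[0,1]$ which equals $1$ on
$\{\eta\le|v|\le3L\}$ and is supported in $\{\eta/2\le|v|\le4L\}$. Let $u(x)$ be
the conditional expectation of $F(x-y)$ given $x$. If $\psi$ is smooth and
supported in $\{|x|>5L\}$, then $\psi(x)F(x-y)$ vanishes near both walls. So
\eqref{INV} gives $\int_Du\Delta\psi=0$. By Weyl's lemma, $u$ has a non-negative
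harmonic version on $\{|x|>5L\}$. Let $S=\{6L\le|x|\le7L\}$. The maximum
principle on the compact set $\{|x|\ge6L\}$ and the Harnack inequality on $S$
give
$$\sup_{|x|\ge6L}u\le\sup_Su\le C_L\int_Su
=C_L|D|\,\pi\big(1_S(x)F(x-y)\big).$$

The matrix $H(x)$ determines $x$ up to sign. If $x\in S$ and
$\eta/2\le|x-y|\le4L$, then $y\ne\pm x$ and $2L\le|y|\le11L$. By compactness,
$\|A\|=\|H(x)-H(y)\|\ge c_{\eta,L}>0$ for such pairs once $\rho\ge88L$. They
also satisfy $|Z|\le5L$. Since $\vv$ in \eqref{B1} is arbitrary, we conclude
that $\sup_{|x|\ge6L}u\to0$. Consequently,
\begin{equation}\label{B3}
\pi(\eta\le|x-y|\le3L)\le\mu(u)\le\mu(|x|<6L)+\sup_{|x|\ge6L}u\longrightarrow0.
\end{equation}
By \eqref{NM} we have $\pi(|x-y|<\eta)\le C\eta^p$. Together with \eqref{ZA},
\eqref{B2} and \eqref{B3}, this yields
$$\nu(|z|<\vv)\le C(\vv+L^{-1}+\eta^p).$$
Hence $\nu(\{0\})=0$.

(d) The matrices $M^2$ are bounded in $L^{2d/(d+2)}(D)$ uniformly in $\rho$. By
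rotational symmetry, $\int_DM^2\to\int_{|x|\ge1}H^2=a_0\,{\rm Id}$ for some
$a_0>0$. So Lemma \ref{L6} with $L=\rho$ shows that
\begin{equation}\label{B4}
\rho^d\,\pi\Big(g(Z/\rho)\{M(x)^2+M(y)^2\}\Big)\longrightarrow
2a_0\,\nu(g)\,{\rm Id},\qquad g\in C^\infty(\T_1).
\end{equation}
We claim that the mixed terms of $A^2$ are negligible:
\begin{equation}\label{B5}
\rho^d\,\pi\big(\|M(x)\|\,\|M(y)\|\big)\longrightarrow0.
\end{equation}
Take the trace in \eqref{B4} with $g(z)=\theta(|z|/\vv)$. This shows that the
contribution of $\{|Z|\le\vv\rho\}$ has upper limit at most
$C\nu(|z|\le2\vv)$. On the complement, $\max\{|x|,|y|\}\ge\vv\rho/3$ for large
$\rho$, so its contribution is at most $C\vv^{-d}\mu(\|M\|)$, which tends to
zero. Letting $\vv\to0$ and using $\nu(\{0\})=0$, we get \eqref{B5}.

Now \eqref{KEY}, \eqref{B4} and \eqref{B5} imply $\nu(\Delta f)=0$ for all
$f\in C^\infty(\T_1)$. So the Fourier coefficients of $\nu$ at all non-zero
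frequencies vanish, and $\nu$ is the Lebesgue measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
(a) We use the construction of the statistical equilibrium of a random flow, as
in Le Jan \cite{LJ}. Extend $B$ to negative times, and let $\tilde\mu_t$ be the
image of $\mu$ under the flow from time $-t$ to time $0$. It has the same law as
$\mu_t$. Since $\mu$ is invariant for $P_t$, for each $f\in C(D)$ the process
$\tilde\mu_t(f)$ is a bounded continuous martingale for the filtration generated
by the increments of $B$ on $[-t,0]$. As $C(D)$ is separable, $\tilde\mu_t$
converges weakly a.s.\ to a random probability measure $\mu_\infty$.

The measure $\E[\mu_t^{\otimes n}]$ is the law at time $t$ of the $n$-point
motion started from $\mu^{\otimes n}$. Its weak limit
$\E[\mu_\infty^{\otimes n}]$ is invariant by the Feller property. For $n=1$ the
limit is $\mu$. For $n=2$ it is $\pi_\rho$ by Theorem \ref{T1}(1), because
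$(\mu\otimes\mu)(E)=1$. By \eqref{NM}, $\mu_\infty$ has finite $p$-energy a.s.
Such a measure charges no set of dimension less than $p$, and in particular has
no atoms. This proves (1) and the first part of (3).

(b) For $f\in C(\T_1)$, the variable $\mu_\infty(f(\cdot/\rho))$ has mean
$\mu(f(\cdot/\rho))\to\int f$. Its second moment is
$\pi_\rho(f(x/\rho)f(y/\rho))$, which tends to $(\int f)^2$ by Theorem
\ref{T1}(2). This is (2). Taking expectations of products of $n$ such bounded
variables gives the rest of (3).
\end{proof}

\section{Euclidean domains}

\begin{proof}[Proof of Theorem \ref{T2}$(1)$]
Let $U,R_0,r_0,\delta$ be as in Lemma \ref{L3}. For large $\rho$, let
$z_1,\dots,z_n$ be the points of $3R_0\mathbb Z^d$ in $B(0,\rho/4)$, so that
$n\ge c\rho^d$. Put
$$D=\{x\in\R^d:\ |x|\le\rho,\ |x-z_j|\ge1\text{ for }1\le j\le n\}.$$
On $E\cap\{r\le r_0\}$ define
$$V=\{1-\theta(3|m|/\rho)\}\,\Lambda(x/\rho,y/\rho)
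+\sum_{j=1}^nU(x-z_j,y-z_j).$$
For large $\rho$, the $n+1$ terms have disjoint supports. Where
$|m|\le2\rho/3$, the derivatives in $m$ of the first term of orders one and two
are $O(\rho^{-1})$ and $O(\rho^{-2})$ respectively. Where $|m|\ge2\rho/3$, we
use \eqref{A1}. With \eqref{U}, this gives
$$\LL V\ge c|\bn V|^2-C\rho^{-2},$$
where $c,C$ depend only on $d$. By \eqref{U} and \eqref{A2}, the derivative
$N_i(\log r+V)$ is at least $\delta$ on the unit spheres, and equals $-1/\rho$
on the outer sphere.

Let $\psi\in C^\infty(D)$ solve the Neumann problem
$$\Delta\psi=\kappa_0,\qquad N\psi=-\delta\ \text{ on the unit spheres},
\qquad N\psi=1/\rho\ \text{ on }\{|x|=\rho\}.$$
The compatibility condition is
$\kappa_0|D|=|\Sp|(\delta n-\rho^{d-2})$, where $|\Sp|$ is the area of the unit
sphere. So $\kappa_0$ is bounded below by a positive constant for large $\rho$.
Fix $\rho$ with $\kappa_0\ge C\rho^{-2}$, and let
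$$\Phi=\log r+V+\psi(x)+\psi(y).$$
Then $N_i\Phi\ge0$ and $\LL\Phi\ge c|\bn V|^2+\kappa_0$. Since $\nabla\psi$ is
bounded, \eqref{PHI} holds with $\kappa=\kappa_0/2$, a small $p>0$ and a large
$C_0$. Lemma \ref{L4}, with $g$ constant, gives
$\sup_t\E|X_t-Y_t|^{-p}<\infty$. By Fatou's lemma,
$\liminf_{t\to\infty}|X_t-Y_t|^{-p}<\infty$ a.s.
\end{proof}

In the plane, Lemma \ref{L1} says that $\log r+\Lambda-\log|x|-\log|y|$ gives a
local martingale outside the unit disc. This function equals
$\log|G(x)-G(y)|$ for $G(x)=x+x/|x|^2$. The next proof works with $G$ directly,
and extends it to ellipses by means of the Schwarz function \cite{D}.

\begin{proof}[Proof of Theorem \ref{T2}$(2)$]
Identify $\R^2$ with $\mathbb C$. After a similarity,
$D=\{w+a/w:|w|\ge1\}$ for some $a\in[0,1)$. Let $w=w(z)$ be the inverse map,
which is holomorphic near $D$, and set
$$S(z)=aw+\frac1w,\qquad G(z)=z+\overline{S(z)}.$$

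(a) The real linear map $J\zeta=\zeta+a\bar\zeta$ is invertible, and
$G(z)=J(w+1/\bar w)$. Hence $G$ is continuous and injective on $D$, and
$G(z)-Jz\to0$ as $z\to\infty$. It follows that, for sequences $x_n,y_n\in D$,
\begin{equation}\label{EQ}
\begin{split}
|G(x_n)-G(y_n)|\to0&\iff|x_n-y_n|\to0,\\
|G(x_n)-G(y_n)|\to\infty&\iff|x_n-y_n|\to\infty.
\end{split}
\end{equation}
Moreover, $S'=(a-w^{-2})/(1-aw^{-2})$ is an injective function of $w^2$. So
$S'(x)=S'(y)$ only if $x=\pm y$.

(b) On $\partial D$ we have $S(z)=\bar z$. Thus $S'\tau=\bar\tau$ for a unit
tangent $\tau$, and $S'N=-\bar N$. So the derivative of $G$ in the direction $N$
is $N+\overline{S'N}=0$. As $G$ is harmonic, It\^o's formula gives
$$\dd\,\overline{G(X_t)}=\sqrt2\,\{\dd\bar B_t+S'(X_t)\,\dd B_t\}.$$
Therefore $Z_t:=\overline{G(X_t)}-\overline{G(Y_t)}$ satisfies
$$\dd Z_t=\sqrt2\,\{S'(X_t)-S'(Y_t)\}\,\dd B_t,$$
and is a conformal local martingale. By \cite[Chapter V, \S2]{RY}, on a possibly
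enlarged probability space there is a planar Brownian motion $\beta$, started at
$Z_0\ne0$, such that
$$Z_t=\beta_{T_t},\qquad T_t=2\int_0^t|S'(X_s)-S'(Y_s)|^2\,\dd s.$$

(c) We show that $T_\infty=\infty$ a.s. Almost surely $\beta$ never hits $0$.
So on $\{T_\infty<\infty\}$ the process $Z_t$ has a finite non-zero limit. By
\eqref{EQ}, there is then an integer $n\ge2$ with $1/n\le|X_t-Y_t|\le n$ for all
large $t$. On the compact set
$$\{(x,y)\in D\times D:\ n\le|x|\le n+1,\ 1/n\le|x-y|\le n\}$$
we have $y\ne\pm x$, so $|S'(x)-S'(y)|$ has a positive lower bound there.
Reflecting Brownian motion in the planar domain $D$ is recurrent, and a.s.\
spends infinite time in each annulus $\{n\le|x|\le n+1\}$, $n\ge2$. This forces
$T_\infty=\infty$, so the event $\{T_\infty<\infty\}$ is null.

Hence $Z$ runs through the whole path of $\beta$. In particular,
$\liminf_{t\to\infty}|Z_t|=0$ and $\limsup_{t\to\infty}|Z_t|=\infty$ a.s. The
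assertion follows from \eqref{EQ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} P. H. Baxendale, D. W. Stroock, \emph{Large deviations and
stochastic flows of diffeomorphisms,} Probab. Theory Related Fields 80(1988),
169--215.

\bibitem{B09} K. Burdzy, \emph{Differentiability of stochastic flow of reflected
Brownian motions,} Electron. J. Probab. 14(2009), 2182--2240.

\bibitem{B17} K. Burdzy, \emph{Stirring two grains of sand,} Ann. Probab.
45(2017).

\bibitem{BCJ} K. Burdzy, Z.-Q. Chen, P. Jones, \emph{Synchronous couplings of
reflected Brownian motions in smooth domains,} Illinois J. Math. 50(2006),
189--268.

\bibitem{BCP} K. Burdzy, Z.-Q. Chen, S. Pal, \emph{Brownian earthworm,} Ann.
Probab. 41(2013), 4002--4049; arXiv:1011.5442.

\bibitem{D} P. J. Davis, \emph{The Schwarz Function and Its Applications,}
Mathematical Association of America, 1974.

\bibitem{HM} M. Hairer, J. C. Mattingly, \emph{Yet another look at Harris'
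ergodic theorem for Markov chains,} in ``Seminar on Stochastic Analysis, Random
Fields and Applications VI'', Progr. Probab. 63, Birkh\"auser, 2011,
pp. 109--117.

\bibitem{Hsu} E. P. Hsu, \emph{Multiplicative functional for the heat equation
on manifolds with boundary,} Michigan Math. J. 50(2002), 351--367.

\bibitem{LJ} Y. Le Jan, \emph{\'Equilibre statistique pour les produits de
diff\'eomorphismes al\'eatoires ind\'ependants,} Ann. Inst. H. Poincar\'e
Probab. Statist. 23(1987), 111--120.

\bibitem{LS} P.-L. Lions, A.-S. Sznitman, \emph{Stochastic differential
equations with reflecting boundary conditions,} Comm. Pure Appl. Math. 37(1984),
511--537.

\bibitem{RY} D. Revuz, M. Yor, \emph{Continuous Martingales and Brownian
Motion,} 3rd ed., Springer, Berlin, 1999.

\bibitem{S} Y. Saisho, \emph{Stochastic differential equations for
multi-dimensional domain with reflecting boundary,} Probab. Theory Related
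Fields 74(1987), 455--477.

\bibitem{W} F.-Y. Wang, \emph{Gradient estimates and applications for Neumann
semigroup on narrow strip,} arXiv preprint, March 2014.

\end{thebibliography}
\end{document}
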